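\documentclass[aps,prl,10pt,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\Lf}{\mathcal L}
\newcommand{\tl}{\widetilde\lambda}
\newcommand{\pl}{{+}}
\newcommand{\mi}{{-}}

\begin{document}
\title{String Monodromy from One Four-Term Ward Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How much of a six-point amplitude must be known to derive string monodromy?
In planar tree-level $\mathcal N=4$ effective theories with parity-even
six-scalar amplitudes, the four-point function is known to obey a cocycle
identity and the kernel equation $q''=-6c_{00}q$ at all orders. We give a
short proof that can be checked by hand. The six-point superamplitude is a
linear functional on quartics, and scalar parity makes it annihilate the
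quartic that tests whether six points lie on a conic. Placing four of the
points on a parabola turns this into an exact relation among four scalar
amplitudes, valid in every color order. Its residue gives the cocycle in one
order and closes the kernel equation in another. Monodromy follows, as does
Veneziano uniqueness under a positive moment assumption.
\end{abstract}
\maketitle

The color orderings of the Veneziano amplitude \cite{Veneziano} are tied
together by monodromy relations \cite{Plahte}. Elvang, Herderschee, and
Morales found that these relations also appear without a worldsheet
\cite{EHM}. Through the orders they computed, maximal supersymmetry,
factorization, and a parity condition on six-scalar amplitudes impose
monodromy on the four-point function of an effective field theory (EFT).

Three all-order arguments are available. Sung obtained a cocycle identity by
differentiating the null vectors of two Ward matrices at a point with two
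equal momenta \cite{Sung}. Sheng proved the cocycle and the kernel equation,
using a classification of five-point contact terms and a computer-certified
differential functional \cite{Sheng}. Huang, Wan, Wang, and Zhou derived a
three-term master equation that implies both \cite{HWWZ}. Theirs is the
simplest complete argument that we know. It continues the pole terms
supersymmetrically away from their cuts, proves that the remainder is
regular and is killed by a parity projection, and evaluates the $0/0$ limit
of each projected pole term. Here we prove the theorem of
Ref.~\cite{Sheng} from one four-term identity between complete scalar
amplitudes, Eq.~\eqref{eq:four}, so none of these constructions is needed.
The idea of making two momenta equal comes from
Refs.~\cite{Sung,Sheng,HWWZ}.

\emph{Hypotheses and statement.---}We study the color-ordered tree amplitudes
of a four-dimensional planar EFT whose massless states form the
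$\mathcal N=4$ super Yang--Mills (SYM) multiplet. The cubic coupling is
nonzero and is scaled to one. Momenta are complex,
$s_{ab}=\langle ab\rangle[ab]$, and statements about amplitudes are meant
separately at each order of the derivative expansion. The hypotheses are
those of Ref.~\cite{Sheng}.

(i) The superamplitudes obey the supersymmetry Ward identities and are
$SU(4)$ singlets.

(ii) Their only singularities are simple poles in planar channels, no term
has poles in two incompatible channels, and residues factorize through the
SYM multiplet. Contact terms are arbitrary.

(iii) The component
$A_6[\phi^{12}\phi^{13}\phi^{14}\phi^{23}\phi^{34}\phi^{24}]$ and its cyclic
images are unchanged under $\lambda\leftrightarrow\tl$.

The four-point superamplitude is $B(s,t)$ times its SYM value, where $s,t$
are the planar channels. Write
\begin{equation}
 A(s,t)=-\frac{B(s,t)}{st}=-\frac1{st}+f(s,t),
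\end{equation}
with $f$ a symmetric formal power series. Put $c_{00}=f(0,0)$,
$H(z)=f(z,0)+f(-z,0)$, and $q(z)=z/B(z,-z)$.

\begin{theorem}
Hypotheses {\rm(i)--(iii)} imply the formal identities
\begin{gather}
 B(x,y)B(x+y,z)=B(y,z)B(x,y+z),\label{eq:cocycle}\\
 zH'+3H-z^2H^2=6c_{00},\qquad q''=-6c_{00}\,q.\label{eq:kernel}
\end{gather}
Moreover, for $\kappa^2=6c_{00}$ and $s+t+u=0$,
\begin{equation}
 A(s,t)+e^{i\kappa s}A(s,u)+e^{-i\kappa t}A(t,u)=0.\label{eq:monodromy}
\end{equation}
\end{theorem}

The proof occupies the next four parts. The Supplemental Material (SM)
proves three standard facts used along the way.

\emph{Parity annihilates the conic.---}We first recall the solution of the
six-point Ward identities \cite{EFK}, written with minors as in
Ref.~\cite{ACCK}. Regard $\lambda$ and $\tl$ as $2\times6$ matrices of rank
two. For one R index $I$, a cubic in the Grassmann variables $\eta_I$ is
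annihilated by $\lambda\cdot\eta_I$ and $\tl\cdot\partial/\partial\eta_I$
exactly when it has the form
\[
 (\lambda^1\cdot\eta_I)(\lambda^2\cdot\eta_I)(y\cdot\eta_I),
 \qquad \tl\cdot y=0 .
\]
The vector $y$ matters only modulo the rows of $\lambda$, so it ranges over
a two-dimensional space $Y$. Six-scalar amplitudes belong to the part of the
superamplitude that is cubic in each $\eta_I$. This part is therefore a
tensor in $Y^{\otimes4}$. It is symmetric, because
$(\eta_I,\eta_J)\mapsto(\eta_J,-\eta_I)$ lies in $SU(4)$. Hence it is a
linear combination of fourth powers of vectors $y=y^0+\tau y^1$, where
$y^0,y^1$ is a basis of $Y$.

Let $C(\tau)$ be the $3\times6$ matrix with rows $\lambda^1,\lambda^2,y$.
Its minors $(abc)$ are the coefficients of the cubic above, and they are
linear in $\tau$. Fix the color order, and let $Z(abcdef)$ be the amplitude
in which legs $a,\ldots,f$ carry
$\phi^{12},\phi^{13},\phi^{14},\phi^{23},\phi^{24},\phi^{34}$. The conjugate
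pairs are $af$, $be$, and $cd$. Reading off which legs carry each R index
gives
\begin{equation}
\begin{split}
 Z(abcdef)&=\Lf[M(abcdef)],\\
 M(abcdef)&=(abc)(ade)(bdf)(cef).
\end{split}
\label{eq:L}
\end{equation}
Here $\Lf$ is a linear functional on polynomials in $\tau$ of degree at most
four. It depends on the kinematics and the color order, but not on the
assignment of states. The Grassmann reordering sign is the same for all
assignments and is absorbed in $\Lf$.

Next consider
\begin{equation}
 V(abcdef)=M(abcdef)-M(abdcef).\label{eq:V}
\end{equation}
This is the classical polynomial that vanishes when the six columns of $C$
lie on a conic, familiar from twistor string theory \cite{ABCT}. It is
totally antisymmetric in its labels (SM).

\begin{proposition}
$\Lf[V]=0$. Equivalently, $Z(abcdef)=Z(abdcef)$ for every assignment.
\end{proposition}

This invariance was observed at finite order in Ref.~\cite{EHM}, and a
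flavor equality of this kind is the starting assumption of Ref.~\cite{HWWZ}.

\begin{proof}
Exchanging $\lambda$ and $\tl$ replaces the row space of $C(\tau)$ by its
orthogonal complement, and so replaces each minor by the signed
complementary minor. The four factors of $M(abcdef)$ become $(def)$,
$(bcf)$, $(ace)$, and $(abd)$, with a common sign. Their product is
$M(abdcef)=M-V$. At the exchanged point the amplitudes are thus
$\overline\Lf[M-V]$, for some functional $\overline\Lf$.

Let $M_r$ and $V_r$ have the labels $(123465)$ shifted by $r$ modulo six. A
six-cycle is odd, so $V_r=(-1)^rV_0$. Hypothesis (iii) becomes
\begin{equation}
 (\overline\Lf-\Lf)[M_r]=(-1)^r\,\overline\Lf[V_0],\qquad r=0,\ldots,5.
 \label{eq:system}
\end{equation}
These are six homogeneous linear equations in six unknowns, namely
$\overline\Lf[V_0]$ and the five components of $\overline\Lf-\Lf$. If their
determinant is nonzero, all six vanish, and so does $\Lf[V_0]$. The space of
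rank-two kinematics is irreducible, so it suffices to test the determinant
at one point.

Take a regular hexagon, with $\omega=e^{i\pi/3}$:
\[
 \lambda_n=(1,\omega^n),\quad \tl_n=(\omega^n,\omega^{4n}),\quad
 y_n=(-1)^n(1+\omega^n\tau).
\]
Shifting the labels gives $M_r(\tau)=\omega^{4r}M_0(\omega^r\tau)$. Each
minor in $M_0=(123)(146)(245)(365)$ has two labels of the same parity. A row
operation shows that it is a nonzero multiple of $1+\omega^n\tau$, where $n$
is the third label. Hence $M_0$ is a nonzero multiple of
$\prod_{n=-1}^{2}(1+\omega^n\tau)$, which equals
\[
 1+(1+\omega)\tau+2\omega\tau^2+\omega(1+\omega)\tau^3+\omega^2\tau^4 .
\]
No coefficient vanishes. Up to nonzero factors, the columns of the system
\eqref{eq:system} are therefore $\omega^{(4+k)r}$ for $k=0,\ldots,4$,
together with $\omega^{3r}$. These are the six characters of
$\mathbb Z_6$, which are linearly independent.

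Thus $Z(abcdef)=Z(abdcef)$ at generic kinematics, and by continuity wherever
the amplitudes are finite.
\end{proof}

\emph{A parabola gives a four-term identity.---}From now on, name the legs
$1,2,3,4,\pl,\mi$, without reference to their color order. For generic
numbers $w_1,\ldots,w_4$, put $w_{ij}=w_i-w_j$ and
\[
 \sigma=\sum_n w_n,\qquad x_n=\frac{-2}{\prod_{m\ne n}w_{nm}} .
\]
Summing the residues of $w^k/\prod_n(w-w_n)$ gives
\begin{equation}
 \sum_n x_nw_n^k=0,\,0,\,0,\,-2,\,-2\sigma\quad(k=0,\ldots,4).
 \label{eq:lagrange}
\end{equation}
Consequently the spinors
\begin{equation}
 \lambda_n=(1,w_n),\quad \tl_n=x_n(1,w_n^2),\quad
 \lambda_\pm=\tl_\pm=(0,1)
 \label{eq:spinors}
\end{equation}
conserve momentum, with $p_+=p_-$. For $\{i,j,l,m\}=\{1,2,3,4\}$, the
number
\[
 k_{ij}=x_ix_jw_{ij}^2=\frac{-4}{w_{il}w_{im}w_{jl}w_{jm}}
\]
equals $k_{lm}$. Since also $s_{ij+}=s_{lm-}$, the invariants are
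\begin{equation}
\begin{gathered}
 s_{n\pm}=x_n,\qquad s_{ij}=k_{ij}(w_i+w_j),\\
 s_{ij\pm}=\tfrac12(s_{ij}+s_{lm})=\tfrac12k_{ij}\,\sigma .
\end{gathered}
\label{eq:invariants}
\end{equation}
Choose any color order in which $\pl$ and $\mi$ are not adjacent. No planar
invariant vanishes, so the superamplitude is finite and Eq.~\eqref{eq:L}
applies.

By Eq.~\eqref{eq:lagrange}, we may take the columns of $C(\tau)$ to be
\[
 C_n=(1,w_n,w_n^2),\qquad C_\pm=(0,1,\sigma\pm\tau).
\]
These are four points on a parabola and two points at infinity. The minors
are
\begin{gather*}
 (\pl\mi i)=-2\tau,\qquad (ilm)=w_{li}w_{mi}w_{ml},\\
 (\pm jl)=w_{lj}(w_i+w_m\pm\tau).
\end{gather*}
With $\Delta=w_{ij}w_{il}w_{im}w_{jl}w_{jm}w_{lm}$, their product is
\begin{equation}
\begin{split}
 M(\pl\mi ijlm)=\frac{2\Delta}{w_{ij}}\big[&(w_i+w_l)(w_i+w_m)\,\tau\\
 &+w_{lm}\tau^2-\tau^3\big].
\end{split}
\label{eq:M}
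\end{equation}
Antisymmetrizing in $i,j$ gives $V=2\Delta\sigma\tau$, so the Proposition
says that $\Lf[\tau]=0$. Antisymmetrizing in $l,m$ instead removes the
$\tau^2$ term, and leaves
\[
 w_{ij}\big[Z(\pl\mi ijlm)-Z(\pl\mi ijml)\big]=-4\Delta\,\Lf[\tau^3].
\]
The right side is the same for $ijlm=1234$ and $3412$. Therefore
\begin{equation}
\boxed{\begin{aligned}
 &w_{12}\big[Z(\pl\mi1234)-Z(\pl\mi1243)\big]\\
 &\ -w_{34}\big[Z(\pl\mi3412)-Z(\pl\mi3421)\big]=0 .
\end{aligned}}
\label{eq:four}
\end{equation}

\emph{Two color orders give two equations.---}Translate all $w_n$ by the
same amount, so that $\sigma\to0$. The numbers $w_{ij}$, $x_n$, and $k_{ij}$
stay fixed. All $s_{ij\pm}$ vanish linearly, with fixed ratios, and
$s_{ij}\to-x_i-x_j=x_l+x_m$.

The values of $x$ reached in this way are dense in the hyperplane
$\sum_nx_n=0$. Indeed, the ratios
\[
 \frac{x_1x_2}{x_3x_4}=\frac{w_{34}^2}{w_{12}^2},\qquad
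 \frac{x_1x_4}{x_2x_3}=\frac{w_{23}^2}{w_{14}^2}
\]
and the overall scale can be varied independently. So for generic $w_{ij}$,
no two-particle invariant except $s_{+-}$ vanishes in the limit. Also, any
polynomial identity in $x$ obtained in the limit holds on the whole
hyperplane.

Multiply Eq.~\eqref{eq:four} by $s_{23\pm}$ and take the limit. The
three-particle channels are pairwise incompatible, so by (ii) no term has
two of their poles. Only the three-particle residues survive. Contact terms
and terms with only two-particle poles drop out, whatever their form.

These residues are products of four-scalar amplitudes (SM). In the color
order $(n_1\ldots n_6)$, an amplitude $Z$ has a pole in $s_{n_1n_2n_3}$ only
if that triple contains a conjugate pair, in which case so does the
complementary triple. If $s_L,s_R$ are the invariants of these two pairs,
the residue is a universal nonzero constant times
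\begin{equation}
 \frac{s_{n_1n_3}s_{n_4n_6}}{s_Ls_R}\,
 B(s_{n_1n_2},s_{n_2n_3})B(s_{n_4n_5},s_{n_5n_6}).
 \label{eq:residue}
\end{equation}
In the channel $\{\pl,2,3\}$, only the second and third amplitudes in
Eq.~\eqref{eq:four} have a pole, with $s_Ls_R=x_3x_4$ and $x_1x_2$
respectively. In the channel $\{\mi,2,3\}$, the same is true of the first
and fourth. These channels thus carry the weights $-\nu$ and $+\nu$, where
\begin{equation}
 \nu=\frac{w_{12}}{x_3x_4}+\frac{w_{34}}{x_1x_2}
 =\frac{w_{12}w_{34}(w_{12}+w_{34})}{k_{12}}\neq0 .
\end{equation}
This is the only coefficient we have to compute.

First take the color order $(1,\pl,2,3,4,\mi)$. One of its three-particle
invariants tends to $2x_1\ne0$. The singular channels are
$(1\pl2\,|\,34\mi)$ and $(\pl23\,|\,4\mi1)$, and the limit reads
\begin{multline}
 K\,B(x_1,x_2)B(x_1+x_2,x_4)\\
 =\nu\,x_3(x_2+x_3)\,B(x_2,x_1+x_4)B(x_4,x_1).
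 \label{eq:first}
\end{multline}
The kinematic coefficient $K$ is the same at every EFT order. As in
Ref.~\cite{Sung}, it is fixed by the leading order, where $B=1$. Hence
$K=\nu x_3(x_2+x_3)\ne0$, and the two products of $B$'s are equal. This is
the cocycle \eqref{eq:cocycle} with $(x,y,z)=(x_2,x_1,x_4)$.

Now take the color order $(1,\pl,2,3,\mi,4)$. The channels
$(1\pl2\,|\,3\mi4)$, $(\pl23\,|\,\mi41)$, and $(23\mi\,|\,41\pl)$ are all
singular. With $v=x_2+x_3$, their products are
\begin{align*}
 P_0&=B(x_1,x_2)B(x_3,x_4),\\
 P_+&=B(x_2,-v)B(x_4,v),\\
 P_-&=B(x_3,-v)B(x_1,v),
\end{align*}
and the limit reads $K'P_0=\nu(x_1x_3P_+-x_2x_4P_-)$. Fixing $K'$ by the
leading order gives
\begin{equation}
 (x_1x_3-x_2x_4)P_0=x_1x_3P_+-x_2x_4P_- ,
 \label{eq:master}
\end{equation}
which is the master equation of Ref.~\cite{HWWZ}.

\emph{The kernel is a sine.---}The remaining algebra is known
\cite{WZ,HWWZ,Sung2}, and we include it for completeness. Let
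$h(z)=\int_0^z xf(x,0)\,dx$. The logarithmic $z$ derivative of
Eq.~\eqref{eq:cocycle} at $z=0$ is $\partial_y\log B(x,y)=h'(y)-h'(x+y)$.
Since $B(x,0)=1$, integration gives
\begin{equation}
 B(s,t)=\frac{\gamma(s)\gamma(t)}{\gamma(s+t)},\qquad\gamma=e^h .
 \label{eq:gamma}
\end{equation}
Put $D(z)=\gamma(z)\gamma(-z)=B(z,-z)$. Then $q=z/D$ is odd, and
$q=z-c_{00}z^3+O(z^5)$. With $G=\prod_n\gamma(x_n)$, we have
$P_0=G/D(x_1+x_2)$ and
\[
 P_+=\frac{G\,D(v)}{D(x_1)D(x_3)},\qquad
 P_-=\frac{G\,D(v)}{D(x_2)D(x_4)} .
\]
Because $x_1x_3-x_2x_4=(x_1+x_2)v$, dividing Eq.~\eqref{eq:master} by
$GD(v)$ yields
\begin{multline}
 q(x_1+x_2)\,q(x_2+x_3)\\=q(x_1)q(x_3)+q(x_2)q(x_1+x_2+x_3).
\end{multline}
Apply $\partial_{x_2}\partial_{x_3}$, set $x_3=0$, and write $z=x_1+x_2$.
The result is $q(z)q''(x_2)=q(x_2)q''(z)$, whose term linear in $x_2$ is
$q''(z)=-6c_{00}q(z)$. Also $q'/q=1/z-zH$, so
$q''/q=-(zH'+3H-z^2H^2)$. This proves Eq.~\eqref{eq:kernel}.

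Thus $q(z)=\sin(\kappa z)/\kappa$, which includes the linear and hyperbolic
cases. For $s+t+u=0$, Eq.~\eqref{eq:gamma} gives $A(s,t)=\Omega\,q(u)$ with
the symmetric factor $\Omega=-\gamma(s)\gamma(t)\gamma(u)/(stu)$. The
addition law for the sine gives
$q(u)+e^{i\kappa s}q(t)+e^{-i\kappa t}q(s)=0$. Multiplying by $\Omega$
proves Eq.~\eqref{eq:monodromy} and completes the proof of the Theorem.

\emph{Positivity selects the Veneziano amplitude.---}The Theorem fixes the
even part of $h$ in terms of $c_{00}$. The odd part is fixed by the moment
argument of Refs.~\cite{WZ,Sheng}.

\begin{corollary}
Suppose in addition that $f(s,0)=\sum_ka_ks^k$, where
$a_k=\int_0^\infty x^kd\mu(x)$ for a single nonnegative measure with finite
moments. Then either $f=0$, or $\alpha=\sqrt{6a_0}/\pi>0$ and
\begin{equation}
 A(s,t)=-\alpha^2\,
 \frac{\Gamma(-\alpha s)\Gamma(-\alpha t)}{\Gamma(1-\alpha(s+t))}.
 \label{eq:veneziano}
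\end{equation}
In the second case $f$ is holomorphic on $|s|+|t|<1/\alpha$.
\end{corollary}

\begin{proof}
If $a_0=0$, then $\mu=0$, so $h=0$ and $B=1$. Otherwise take
$\kappa=\pi\alpha$. Expanding $z^2H=1-\pi\alpha z\cot(\pi\alpha z)$ gives
$a_{2n}=\alpha^{2n+2}\zeta(2n+2)$. These are the even moments of
$\mu_*=\sum_{m\ge1}(\alpha/m)^2\delta_{\alpha/m}$. Since
$a_{2n}\le a_0\alpha^{2n}$ for all $n$, the measure $\mu$ has no mass beyond
$\alpha$. Polynomials in $x^2$ are dense in $C[0,\alpha]$, so $\mu=\mu_*$.
Hence
\[
 h(z)=\sum_{r\ge2}\frac{\zeta(r)}r(\alpha z)^r
 =\log\Gamma(1-\alpha z)-\gamma_E\alpha z ,
\]
and Eq.~\eqref{eq:gamma} becomes Eq.~\eqref{eq:veneziano}. The series for
$h$ converges for $|z|<1/\alpha$. So $B$ is holomorphic on the stated
domain, and so is $f=(1-B)/(st)$, because $B=1$ on both axes.
\end{proof}

\emph{Scope of the argument.---}The Theorem and Corollary are those of
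Ref.~\cite{Sheng}, with the same hypotheses, and our contribution is the
proof of the Theorem. Its new steps are the hexagon argument for the
Proposition and the identity \eqref{eq:four}. That identity holds exactly
along the whole family \eqref{eq:spinors}, and its coefficients do not
depend on $\sigma$ or on the color order. This is why one residue
computation yields both functional equations.

We have used the full $SU(4)$ symmetry. Reference~\cite{HWWZ} shows that a
discrete subgroup suffices once parity is stated as a flavor equality, and
it also treats supergravity. We do not address either extension. The
converse problem, of completing the four-point solutions to all
multiplicities, is solved for $c_{00}>0$ in Ref.~\cite{Sung2}.

\section*{Data and code availability}
No data or code were used.

\clearpage
\onecolumngrid
\begin{center}\large\bfseries Supplemental Material\end{center}
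\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Three standard facts}

\paragraph{The conic polynomial is antisymmetric.}
For arbitrary columns $C_1,\ldots,C_6\in\mathbb C^3$,
\[
 V(123456)=(123)(145)(246)(356)-(124)(135)(236)(456).
\]
This is a quadratic form in $C_6$. Both terms vanish when $C_6$ equals
$C_2$, $C_3$, $C_4$, or $C_5$, and they cancel when $C_6=C_1$. The
$6\times6$ determinant $E$ of the quadratic monomials in the six columns is
a quadratic form in $C_6$ that vanishes at the same five points. Five generic
points lie on a unique conic, so $V/E$ is independent of $C_6$. Uniqueness
fails only if two points coincide or four are collinear, which happens in
codimension two. Hence $V/E$ has no poles. It has degree zero in every
column, so it is constant, and $V$ is antisymmetric because $E$ is.

\paragraph{The residues have the form \eqref{eq:residue}.}
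The four-point superamplitude has Grassmann degree eight, so three scalars
couple only to a fourth scalar. By $SO(6)$ invariance, a four-scalar
amplitude is a sum over the three flavor pairings. Let $A_{1n}$ be the
coefficient of the pairing that joins leg $1$ to leg $n$, and put
$(s,t,u)=(s_{12},s_{23},s_{13})$. For a complex scalar $\phi$, the
components of the superamplitude are (Ref.~\cite{EHM}, Eq.~(2.15), and
cyclicity)
\[
 A_4[\phi\phi\bar\phi\bar\phi]=s^2A=A_{13}+A_{14},\qquad
 A_4[\phi\bar\phi\bar\phi\phi]=t^2A=A_{12}+A_{13},\qquad
 A_4[\phi\bar\phi\phi\bar\phi]=u^2A=A_{12}+A_{14}.
\]
Solving gives $A_{1n}=B(s,t)\,s_{13}/s_{1n}$. In a six-point residue, each
side of the cut therefore vanishes unless two of its three external scalars
are conjugate. When they are, the sum over internal scalars contracts the
two remaining legs. The flavor factor is then the product of the
contractions of the three conjugate pairs, which is the same for every $Z$.
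The kinematic factor is Eq.~\eqref{eq:residue}.

\paragraph{The residue formula holds where channels meet.}
Near a point at which no adjacent two-particle invariant vanishes,
hypothesis (ii) gives
\[
 Z=N_0+\frac{N_1}{s_{123}}+\frac{N_2}{s_{234}}+\frac{N_3}{s_{345}}
\]
at each order, with regular numerators. Here the legs are numbered in color
order. Factorization fixes $N_1$ where $s_{123}=0$ and
$s_{234}s_{345}\ne0$. Every nearby point of $s_{123}=0$ is a limit of such
points. To see this, act on legs $1,2,3$ with the Lorentz transformations
that fix the null momentum $P=p_1+p_2+p_3$. They preserve momentum
conservation and $s_{123}=0$. They shift $\langle14\rangle$ by an arbitrary
multiple of $\langle P1\rangle\langle P4\rangle$, and independently shift
$[14]$ by a multiple of $[P1][P4]$. These products are nonzero, since
$2P\cdot p_1=-s_{23}$ and $2P\cdot p_4=s_{56}$. Thus $s_{14}$ varies, and
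with it $s_{234}=s_{23}+s_{56}-s_{14}$. In the same way $s_{36}$ and
$s_{345}$ vary. By continuity, Eq.~\eqref{eq:residue} gives $N_1$ at the
intersection as well, and likewise $N_2$ and $N_3$.

\section{An arithmetic check}

The coefficients $K$ and $K'$ were fixed by the leading order, but they can
also be read from Eq.~\eqref{eq:residue}. This gives a test of the signs,
which the proof does not rely on. At $\sigma=0$,
\begin{align*}
 K&=\frac{k_{23}}{k_{12}}\left[w_{12}\Big(1-\frac{x_3}{x_4}\Big)
 -w_{34}\Big(\frac{x_3}{x_1}-\frac{x_3}{x_2}\Big)\right],\\
 K'&=\frac{k_{23}}{k_{12}}\,(x_1+x_2)\left[w_{12}\Big(\frac1{x_3}-\frac1{x_4}\Big)
 +w_{34}\Big(\frac1{x_2}-\frac1{x_1}\Big)\right].
\end{align*}
For $w=(0,1,3,-4)$ one has $x=(-35,42,-10,3)/210$, $k_{23}/k_{12}=8/7$, and
$\nu=1260$. Then $K=-64/7=\nu x_3(x_2+x_3)$ and
$K'=32/5=\nu(x_1x_3-x_2x_4)$, as required.

\end{document}
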